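\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\n}{\mathsf{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Universality of small ball probabilities for log-concave measures in Banach space and minimax bounds in regression for functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a centered log-concave random element of a separable Banach space and let $G$ be Gaussian with the same covariance. We prove that $-\log\PP(\|X\|\le\e)$ and $-\log\PP(\|G\|\le\e)$ have the same order when $\e\downarrow0$ as soon as one of them satisfies a doubling condition, and that they are equivalent when one of them is slowly varying. No independence is assumed and the norm is arbitrary. The doubling condition cannot be dropped. We also obtain two-sided bounds for balls with any center, in which the Cram\'er transform replaces the Cameron--Martin norm. Consequently the theorem of Kuelbs, Li and Linde, which links small ball probabilities with the entropy of the reproducing kernel Hilbert space, holds for all log-concave measures. As an application we find the minimax rate of nonparametric regression at a fixed point for log-concave functional designs.
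\end{abstract}

\section{Preliminaries}

This section has three parts. We first recall what is known about small balls inside and outside the Gaussian class. We then introduce log-concave measures and state the results from convex geometry that we need. The third part describes the regression model. The longer proofs are postponed to Section 4.

\subsection{Gaussian and non-Gaussian small ball problems}

Let $(E,\|\cdot\|)$ be a separable Banach space with closed unit ball $K$. Let $X$ be a centered random element of $E$ with law $\mu\neq\delta_0$ and $\E\|X\|^2<\infty$. Set
\[
\f_X(x,\e)=-\log\PP(\|X-x\|\le\e),\qquad \f_X(\e)=\f_X(0,\e).
\]
We write $f\asymp g$ when $f/g$ is eventually bounded away from $0$ and $\infty$, and $f\sim g$ when $f/g\to1$. The least number of translates of $A'$ needed to cover $A$ is $\cN(A,A')$. The unit ball of the reproducing kernel Hilbert space of $X$ and its entropy are
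\[
\mathcal U=\{\E(\zeta X):\E\zeta^2\le1\},\qquad H(\delta)=\log\cN(\mathcal U,\delta K).
\]
They depend only on the covariance of $X$.

For Gaussian $X$ there is a general theory, valid for every norm and surveyed by Li and Shao (2001). Its central result is due to Kuelbs and Li (1993) and Li and Linde (1999): for $\tau>0$ and $b\in\R$,
\begin{equation}
\f_X(\e)\asymp\e^{-\tau}|\log\e|^{b}\iff H(\delta)\asymp\delta^{-2\tau/(2+\tau)}|\log\delta|^{2b/(2+\tau)}.\label{KL}
\end{equation}
Shifted balls were treated by Kuelbs, Li and Linde (1994). If $I(x,\e)$ is half the smallest squared Cameron--Martin norm on $x+\e K$, then
\begin{equation}
\f_X(\e)+I(x,\e)\le\f_X(x,\e)\le\f_X(\e/2)+I(x,\e/2).\label{KLL}
\end{equation}
This is the basis of the work of van der Vaart and van Zanten (2008) on Gaussian priors. Balls with a random center were studied by Dereich and Lifshits (2005). For recent developments see Mourtada (2026) and Bilyk, Neumayer and Ullrich (2026).

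These results rest on the Cameron--Martin formula and on Gaussian isoperimetry. For other square integrable laws, the sharp rates known to us require a special structure, typically independent coordinates and a norm adapted to them. We refer to Lifshits (1997) and Dunker, Lifshits and Linde (1998) for $l_2$, to Aurzada (2007) for $l_p$, and to Agapiou, Dashti and Helin (2021) for $p$-exponential product measures. Mas (2009) used Lifshits' formula to represent $F=e^{-\f_X}$ in $l_2$ through an auxiliary function $\rho$, which may be taken as $F/F'$. He asked for an extension to Banach spaces, and for the link between $\rho$ and $H$. We answer both questions at the level of orders of magnitude, for a class of laws with no independence structure.

\subsection{The log-concave class}

\begin{definition}
The element $X$ is log-concave if, for all $f_1,\dots,f_N\in E^*$, the vector $(f_1(X),\dots,f_N(X))$ has a log-concave density on some affine subspace of $\R^N$.
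\end{definition}

The class was studied by Borell (1974). It contains the Gaussian laws and the series with independent uniform or Laplace coefficients. It is stable under linear maps, convolution, weak limits, reweighting by $e^{-V}$ with $V$ convex, and conditioning on convex sets. The last two operations produce dependent coordinates. For log-concave $X$, all moments of $\|X\|$ are finite and $\f_X(x,\e)$ is convex in $(x,\e)$. We shall use the Cram\'er transform and its infimum over a ball:
\[
\Lambda^*(z)=\sup_{f\in E^*}\{f(z)-\log\E e^{f(X)}\},\qquad I(x,\e)=\inf_{\|z-x\|\le\e}\Lambda^*(z).
\]
In the Gaussian case this is the function $I$ of (\ref{KLL}).

Fix $f_1,f_2,\ldots\in E^*$ with $\|x\|=\sup_i|f_i(x)|$. Let $(G_f)_{f\in E^*}$ be the centered Gaussian process with covariance $\E f(X)g(X)$, and put
\[
\f_G(\e)=-\log\PP\Big(\sup_i|G_{f_i}|\le\e\Big)\in[0,\infty].
\]
By Dudley (1967), $\f_G$ is finite everywhere if and only if this process is induced by a Gaussian element $G$ of $E$. We do not assume this in advance.

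A random vector of $\R^k$ is isotropic if it is centered with identity covariance. We rely on three known theorems. The first is the solution of Bourgain's slicing problem.\medskip

\noindent\textbf{Theorem A (Klartag and Lehec, 2025a).} \textit{There is a universal $L$ such that every log-concave probability density $g$ on $\R^k$, with covariance $S$, satisfies}
\[
(2\pi e)^{-k/2}\le\|g\|_\infty\sqrt{\det S}\le L^k.
\]
The left inequality is the classical maximum entropy bound. Next, call a law $t$-strongly log-concave if its density times $e^{t|x|^2/2}$ is log-concave. This property passes to marginals.\medskip

\noindent\textbf{Theorem B (Klartag, 2023).} \textit{The Poincar\'e inequality $\operatorname{Var}g(Z)\le C_P\E|\nabla g(Z)|^2$ holds with $C_P=\sqrt{w/t}$ if $Z$ is $t$-strongly log-concave with covariance at most $w\,\mathrm{Id}$. It holds with $C_P=C\log(1+k)$ if $Z$ is isotropic and log-concave in $\R^k$.}\medskip

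The third concerns the stochastic localization of Eldan (2013), in the form given by Lee and Vempala (2024). Let $\nu$ be isotropic, log-concave and compactly supported in $\R^k$, and let $W$ be a Brownian motion in $\R^k$. Define random probability measures
\[
\nu_t(dx)\propto e^{\langle\theta_t,x\rangle-t|x|^2/2}\nu(dx),\qquad d\theta_t=a_t\,dt+dW_t,\quad\theta_0=0,
\]
where $a_t$ is the mean of $\nu_t$. Let $A_t$ be its covariance and $T_{ijl}$ its centered third moments. It is standard that $A_t\le t^{-1}\mathrm{Id}$, that
\begin{equation}
da_t=A_t\,dW_t,\qquad d(A_t)_{ij}=\sum_lT_{ijl}\,dW^l_t-(A_t^2)_{ij}\,dt,\label{SL}
\end{equation}
and that the martingale $a_t$ converges to a limit $a_\infty$ with law $\nu$.\medskip

\noindent\textbf{Theorem C (Guan, 2024; stated in this form by Klartag and Lehec, 2025b).} \textit{There are universal $C,\kappa>0$ such that, for $0<t\le1$, the expected number of eigenvalues of $A_t$ larger than $3$ is at most $Ck\exp(-t^{-\kappa})$.}\medskip

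The earlier results closest to ours are finite-dimensional. Paouris (2012) and Bizeul (2025) bound the probability of small Euclidean balls from above. For a general norm on $\R^k$, Eldan and Lehec (2014) and Bizeul and Klartag (2025) use localization to compare $\E\|X\|$ with $\E\|G\|$, the former from above and the latter from below. Such comparisons necessarily lose a power of $\log k$, so they do not pass to infinite dimension.

\subsection{The regression model}

We observe $n$ independent copies $(y_i,X_i)$ of $(y,X)$, where
\[
y=r(X)+\sigma\zeta
\]
and $\zeta$ is standard normal and independent of $X$. For $0<\beta\le1$ let $\mathcal E_\beta$ be the class of functions with $|r(x)-r(x')|\le\|x-x'\|^\beta$. The minimax risk at $x_0$ is
\[
\mathcal R_n(x_0)=\inf_{T_n}\sup_{r\in\mathcal E_\beta}\E[T_n-r(x_0)]^2 .
\]
Mas (2009) showed that polynomial rates are out of reach when $E$ is a Hilbert space, the Karhunen--Lo\`eve coordinates are independent, and the law of $X-x_0$ has a smooth density with respect to $\mu$. Already for infinite-dimensional Gaussian designs, the last condition excludes $\mu$-almost every $x_0$. None of these three assumptions is made below.

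\section{Main results}

We first compare $X$ with $G$. We then deduce the link with entropy, and finally return to regression. Throughout this section $X$ is centered and log-concave.

\subsection{The covariance determines the small ball rate}

Call $\f$ \emph{doubling} if, for some $D$, we have $\f(\e/2)\le D\f(\e)<\infty$ for all small $\e$. Every function of the same order as a regularly varying function is doubling.

\begin{theorem}\label{main}
Assume that one of $\f_X$ and $\f_G$ is doubling.

(i) We have $\f_X(\e)\asymp\f_G(\e)$.

(ii) There are $c,C,\e_0>0$ such that, for all $x\in E$ and $\e\le\e_0$,
\[
c\,[\f_G(\e)+I(x,\e)]\le\f_X(x,\e)\le C\,[\f_G(\e)+I(x,\e/2)].
\]

(iii) For $\mu$-almost every $x$, we have $\f_X(x,\e)\asymp\f_G(\e)$.

(iv) If one of $\f_X$ and $\f_G$ is slowly varying at $0$, then $\asymp$ may be replaced by $\sim$ in (i) and (iii).
\end{theorem}

Each Gaussian computation thus becomes a statement about all log-concave laws with the same covariance. In the uniform norm, a log-concave process with the covariance of fractional Brownian motion of index $\gamma$ has $\f_X(\e)\asymp\e^{-1/\gamma}$. A log-concave field with the covariance of the Brownian sheet on $[0,1]^d$, $d\ge2$, has $\f_X(\e)\asymp\e^{-2}|\log\e|^{2d-1}$, by Talagrand (1994) and Bilyk, Neumayer and Ullrich (2026). In a Hilbert space, covariance eigenvalues of order $j^{-a}$ with $a>1$ give $\f_X(\e)\asymp\e^{-2/(a-1)}$, and eigenvalues $e^{-j}$ give $\f_X(\e)\sim(\log\e)^2$, whatever the dependence between the coordinates.

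Behind Theorem \ref{main} lies an inequality that needs no regularity. For $q\ge1$ define
\[
\Phi_X(\e)=\sup_{0<v\le1}v^q\,[1+\f_X(v\e)],
\]
and define $\Phi_G$ in the same way.

\begin{theorem}\label{carl}
There is a constant $C_q$, depending only on $q$, such that for all $\e>0$ and $z\in E$,
\begin{gather}
C_q^{-1}\Phi_G(\e)\le\Phi_X(\e)\le C_q\Phi_G(\e),\label{comp}\\
\f_X(z,\e)\le C_q\,[\Phi_G(\e)+\Lambda^*(z)].\label{shift}
\end{gather}
\end{theorem}

\begin{remark}
Some input of the strength of Theorem A is unavoidable. Let $X$ be isotropic and uniform on the unit ball $K$ of a norm on $\R^N$. Then $\Phi_X(1)\le1+N$, and (\ref{comp}) gives $\operatorname{vol}(K)\ge e^{-CN}$. This is the slicing theorem for symmetric bodies.
\end{remark}

\subsection{Entropy and the auxiliary function}

Let $F=e^{-\f_X}$. When $F$ is positive on $(0,\infty)$, put $\rho=F/F'=-1/\f_X'$, with right derivatives. By convexity $\rho$ is nondecreasing, and $F(\e)=F(1)\exp(-\int_\e^1dt/\rho(t))$.

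\begin{corollary}\label{ent}
For $\tau>0$ and $b\in\R$ the following are equivalent:

(a) $\f_X(\e)\asymp\e^{-\tau}|\log\e|^b$;

(b) $H(\delta)\asymp\delta^{-2\tau/(2+\tau)}|\log\delta|^{2b/(2+\tau)}$;

(c) $F$ is positive and $\rho(\e)\asymp\e^{1+\tau}|\log\e|^{-b}$.
\end{corollary}

\begin{proof}
Under (a), Theorem \ref{main} gives $\f_G\asymp\f_X$. So $G$ is an element of $E$, and (\ref{KL}) applied to $G$ gives (b).

Under (b), the duality of entropy (Artstein, Milman and Szarek, 2004) shows that $\{f(X):\|f\|\le1\}$ has $\delta$-entropy $O(\delta^{-a})$ in $L^2$ for some $a<2$. By Dudley's entropy criterion $G$ is again an element of $E$. Then (\ref{KL}) and Theorem \ref{main} give (a).

By convexity, for $A>1$,
\[
\frac{\f_X(\e)-\f_X(A\e)}{A\e}\le\frac1{\rho(\e)}\le\frac{2\f_X(\e/2)}{\e}.
\]
With $A$ large this shows that (a) implies (c). The converse follows by integration.
\end{proof}

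\subsection{Minimax bounds in regression}

Put
\[
h_n=(\log n)^{-1/\tau}(\log\log n)^{b/\tau},\qquad \Delta(x_0,p)=\inf\{\|x_0-z\|:\Lambda^*(z)\le p\}.
\]

\begin{theorem}\label{reg}
Under the conditions of Corollary \ref{ent} there are $c,C>0$ such that, for every $x_0\in E$ and all large $n$,
\[
c\,[h_n+\Delta(x_0,\log2n)]^{2\beta}\le\mathcal R_n(x_0)\le C\,[h_n+\Delta(x_0,c\log n)]^{2\beta}.
\]
Moreover $\mathcal R_n(x_0)\asymp h_n^{2\beta}$ whenever $\Lambda^*(x_0)<\infty$, and also for $\mu$-almost every $x_0$.
\end{theorem}

At a typical point the rate therefore depends on the design only through its covariance. In a Hilbert space with eigenvalues of order $j^{-a}$ it is $(\log n)^{-\beta(a-1)}$.\medskip

\begin{proof}
Suppose first that $\f_X(x_0,h)\ge\log2n$. With probability at least $1/2$ no $X_i$ falls in $x_0+hK$. On this event the functions $r_0=0$ and $r_1=(h^\beta-\|\cdot-x_0\|^\beta)_+$ of $\mathcal E_\beta$ produce the same data. Hence $\mathcal R_n(x_0)\ge h^{2\beta}/8$.

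Suppose next that $\f_X(x_0,h)\le\frac12\log n$. Estimate $r(x_0)$ by the mean of the $y_i$ with $X_i\in x_0+hK$, and by $y_1$ if there are none. The risk is at most
\[
h^{2\beta}+2\sigma^2n^{-1/2}+(\E\|X-x_0\|^{2\beta}+\sigma^2)(1-n^{-1/2})^{n-1}.
\]

The first case applies to $h=ch_n$ by Theorem \ref{main}(ii). It also applies to every $h<\Delta(x_0,\log2n)$, because $\f_X(x_0,h)\ge I(x_0,h)$; see (\ref{cheb}) below. By (\ref{shift}), the second case applies to $h=Ch_n+\Delta(x_0,c\log n)$ when $C$ is large and $c$ is small. By Theorem \ref{main}(iii), for almost every $x_0$ it applies to a large multiple of $h_n$. Finally, $\Delta(x_0,p)=0$ for $p\ge\Lambda^*(x_0)$.
\end{proof}

\section{Complementary facts}

Two examples in $E=c_0$ show the limits of Theorem \ref{main}. Let the $\xi_j$ be i.i.d., symmetric, with variance one.

For $X=(\xi_j/\log^2(j+1))_{j\ge1}$ we have $\f_X(\e)=-\sum_j\log\PP(|\xi_1|\le\e\log^2(j+1))$. Its logarithm has order $\e^{-1/2}$, $\e^{-2/3}$ or $\e^{-1}$ according as $\xi_1$ is uniform, Gaussian or Laplace. So the doubling condition cannot be dropped.

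For $X=(\xi_j/j)_{j\ge1}$ we have $\e\f_X(\e)\to-\int_0^\infty\log\PP(|\xi_1|\le t)\,dt$. The limit is $\sqrt3$ in the uniform case and $\pi^2/(6\sqrt2)$ in the Laplace case. So for polynomial rates the constant is not universal.

Log-concavity can be relaxed when the coefficients are independent. The vectors $v_j$ below are arbitrary.

\begin{theorem}\label{ind}
Let $X=\sum_j\xi_jv_j$ converge almost surely in $E$. Assume that the $\xi_j$ are independent with variance one, that their densities are even, nonincreasing on $\R^+$ and uniformly bounded, and that $\sup_j\E|\xi_j|^p<\infty$ for every $p$. Then (\ref{comp}) holds with a constant that also depends on these bounds. Furthermore $\f_X\asymp\f_G$ if one of them is doubling, and $\f_X\sim\f_G$ if one of them is slowly varying.
\end{theorem}

Theorem \ref{carl} also has a consequence in finite dimension. For symmetric log-concave $X$ and $p\ge2$, the set $\{\Lambda^*\le p\}$ is equivalent to the $L_p$-centroid body of $X$ (Lata\l a and Wojtaszczyk, 2008). The generalized dual Sudakov conjecture of Mendelson, Milman and Paouris (2019) asks for a covering of this body by $e^{Cp}$ balls of radius $C\E\|X\|$. We obtain it up to an arbitrarily small power of $N/p$.

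\begin{corollary}
Let $X$ be symmetric and log-concave in an $N$-dimensional normed space, with $\E\|X\|\le1$. For $1\le p\le N$ and $q\ge1$, the set $\{\Lambda^*\le p\}$ is covered by $e^{C_qp}$ balls of radius $4(N/p)^{1/q}$.
\end{corollary}

\begin{proof}
The density decreases along rays, so $\PP(\|X\|\le2v)\ge v^N/2$ for $v\le1$. Hence $\f_X(w)\le1+N(2/w)^q$ for all $w>0$, and $\Phi_X(\e)\le2+p$ for $\e=2(N/p)^{1/q}$. By Theorem \ref{carl}, each ball of radius $\e$ centered in $\{\Lambda^*\le p\}$ has mass at least $e^{-C_qp}$. Take a maximal disjoint family of such balls and double their radii.
\end{proof}

\subsection{Conclusion and perspectives}

Under doubling, the Gaussian results on entropy, shifts and random centers recalled in Section 1.1 hold, up to constants, for every log-concave law. In particular Theorem \ref{main}(ii) provides the prior mass estimate needed to study posterior contraction under general log-concave priors.

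Our results concern the logarithm of the small ball probability. They do not give its exact asymptotics. It would be interesting to know the best weight that can replace $v^q$ in Theorem \ref{carl}. The example of $l_\infty^N$ suggests $\exp(-c/v^2)$. It would also be interesting to replace $\Phi_G(\e)$ by $1+\f_X(c\e)$ in (\ref{shift}), since this would give the dual Sudakov conjecture in full.

\section{Proofs}

The argument has three ingredients. Lemma \ref{L2} compares $X$ and $G$ on a $k$-dimensional subspace, with an additive error that is a very small multiple of $\sqrt k$. Lemma \ref{L3} cuts the space into blocks on which these errors can be summed. Lemma \ref{L4} shows that conditioning on a small ball changes the covariance little, so that a rare event can be treated as a sure one.

The letter $C$ denotes constants that depend only on the exponent under consideration ($p$ in Lemma \ref{L1}, $r$ in Lemma \ref{L2}, and $q$ afterwards). In Sections 4.1 and 4.2 and in Lemma \ref{L4}, the space is finite-dimensional. It carries a Euclidean norm $|\cdot|$ with unit ball $B$, and $G$ is standard Gaussian. The orthogonal projection on a subspace $V$ is $P_V$.

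We use Anderson's inequality: under a symmetric log-concave law, the measure of $tx+K$ is nonincreasing in $|t|$. Likewise, decreasing the covariance of a centered Gaussian vector increases its small ball probabilities and decreases its expected norms. We also use three classical inequalities, valid for every norm:
\begin{align}
\E\min_{y\in\delta K}|G-y|^2&\le2\f_G(\delta),\label{T2}\\
\log\cN(B,\delta K)&\le C(\E\|G\|/\delta)^2,\label{DS}\\
\log\cN(RB,2\delta K)&\le\f_G(\delta)+R^2/2.\label{pack}
\end{align}
The first is the transport inequality of Talagrand (1996), applied to $G$ conditioned on $\delta K$. The second is due to Pajor and Tomczak-Jaegermann (1986), and the third to Kuelbs and Li (1993).

\subsection{Comparison on a subspace}

\begin{lemma}\label{L1}
In the setting of Theorem C, for every integer $p\ge0$ and $0<t\le1$,
\[
S_p(t):=\E\tr(A_t-\mathrm{Id})^{2p}\le Ck\,t^{p/2}.
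\]
\end{lemma}

\begin{proof}
We work in an eigenbasis of $A_t$, with eigenvalues $\alpha_i\le1/t$. We start from an estimate of Guan (2024): for all $w>0$ and $l$,
\begin{equation}
\sum_{i,j:\ \alpha_i,\alpha_j\le w}T_{ijl}^2\le4t^{-1/2}w^{3/2}\alpha_l.\label{third}
\end{equation}
To see it, let $M$ be the matrix formed by these $T_{ijl}$, and let $y=x-a_t$. Apply the Cauchy--Schwarz inequality, and then Theorem B to the marginal of $\nu_t$ on the coordinates with $\alpha_i\le w$. This gives
\[
\|M\|_{HS}^4=\Big(\int y_l\langle My,y\rangle\,d\nu_t\Big)^2\le\alpha_l\operatorname{Var}_{\nu_t}\langle My,y\rangle\le\alpha_l\sqrt{w/t}\cdot4w\|M\|_{HS}^2,
\]
which is (\ref{third}).

Let $p\ge1$. By (\ref{SL}) and It\^o's formula, the drift of $\tr(A_t-\mathrm{Id})^{2p}$ equals
\[
-2p\sum_i(\alpha_i-1)^{2p-1}\alpha_i^2+p\sum_{i,j,l}T_{ijl}^2\sum_{h=0}^{2p-2}(\alpha_i-1)^h(\alpha_j-1)^{2p-2-h}.
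\]
The local martingale part is a martingale because $\nu$ has compact support. Only the eigenvalues below $1$ contribute positively to the first term, so it is at most $2p\sum_i(\alpha_i-1)^{2p-2}$. By the arithmetic-geometric mean inequality and the symmetry of $T$, the second term is at most
\[
2p^2\sum_{i,j,l}T_{ijl}^2(\alpha_i-1)^{2p-2}.
\]

By (\ref{third}) with $w=3$, the triples whose three eigenvalues are at most $3$ contribute at most $Ct^{-1/2}\sum_i(\alpha_i-1)^{2p-2}$. For the other triples we use $|\alpha_i-1|\le1/t$ and (\ref{third}) with $w=1/t$. They contribute at most $Ct^{-2p-1}\#\{l:\alpha_l>3\}$. Theorem C now gives
\[
S_p(t)\le C\int_0^t\Big[s^{-1/2}S_{p-1}(s)+k\,s^{-2p-1}\exp(-s^{-\kappa})\Big]ds .
\]
Since $S_0=k$, the lemma follows by induction.
\end{proof}

The next proof follows the martingale comparisons of Eldan and Lehec (2014) and Bizeul and Klartag (2025). The difference is that a few eigenvalues of $A_t$ are allowed to escape, so that the localization can run for a time independent of $k$.

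\begin{lemma}\label{L2}
Let $Z$ be isotropic and log-concave in $\R^k$, and let $\n$ be a norm with $\n\le|\cdot|$. For every integer $r\ge1$ and every $s\ge1$,
\begin{align}
\E\,\n(Z)&\le3s\,\E\,\n(G)+Cs^{-r}\sqrt k,\label{up}\\
\E\,\n(G)&\le2s\,\E\,\n(Z)+Cs^{-r}\sqrt k.\label{down}
\end{align}
\end{lemma}

\begin{proof}
By conditioning on large balls and renormalizing, we may assume that the law $\nu$ of $Z$ has compact support. Let $t_0=s^{-2}$. Let $\tilde A_t$ be obtained from $A_t$ by moving each eigenvalue $\alpha$ to the nearest point $\tilde\alpha$ of $[1/2,2]$. Then $|\alpha-\tilde\alpha|\le(2|\alpha-1|)^{2r}$. By Lemma \ref{L1}, the vector $R=\int_0^{t_0}(A_t-\tilde A_t)\,dW_t$ satisfies
\[
\E|R|^2\le C\int_0^{t_0}S_{2r}(t)\,dt\le Ck\,s^{-2r-2}.
\]

We recall a standard comparison. Let $M_t=\int_0^t\Gamma\,dW$ be bounded in $L^2$, with $\Gamma_t$ symmetric and adapted. Let $g\in L^2(\R^+)$ be deterministic, and set $U(t,x)=\E\,\n(x+(\int_t^\infty g^2)^{1/2}G)$. This function is convex and Lipschitz in $x$. As long as $\int_t^\infty g^2>0$, the drift of $U(t,M_t)$ is $\frac12\tr[(\Gamma_t^2-g(t)^2\mathrm{Id})\nabla^2U]$. Hence $\E\,\n(M_\infty)\le\|g\|_2\E\,\n(G)$ if $\Gamma_t^2\le g(t)^2\mathrm{Id}$ for all $t$. The reverse inequality holds if $\Gamma_t^2\ge g(t)^2\mathrm{Id}$ for all $t$.

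The vector $a_\infty-R$ corresponds to $\Gamma_t=\tilde A_t$ before $t_0$ and $\Gamma_t=A_t$ afterwards. Take $g=2$ before $t_0$ and $g=1/t$ afterwards. Then $\|g\|_2^2\le5s^2$, and (\ref{up}) follows.

The vector $a_{t_0}-R$ corresponds to $\Gamma_t=\tilde A_t\mathbf 1_{t\le t_0}$. With $g=\frac12\mathbf 1_{[0,t_0]}$ we get
\[
\frac1{2s}\E\,\n(G)\le\E\,\n(a_{t_0})+\E|R|\le\E\,\n(Z)+\E|R|,
\]
by Jensen's inequality. This gives (\ref{down}).
\end{proof}

\subsection{Removing the dimension}

Fix $m\ge1$. For $\lambda\ge1$ introduce the norm
\[
\|x\|_{(\lambda)}=\min\{\|y\|+\lambda m^{-1/2}|z|:x=y+z\}.
\]
It is at most $\|x\|$ and at most $\lambda m^{-1/2}|x|$. Its unit ball is contained in $K+\lambda^{-1}\sqrt m\,B$.

The next lemma is a variant of the approximation estimate of Li and Linde (1999). The multiplier argument comes from Pisier's bound on the $K$-convexity constant; see Pisier (1989).

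\begin{lemma}\label{L3}
For each $\delta>0$ there is a subspace $V$ with $\dim V\le8\f_G(\delta)$ such that, for all $\lambda\ge1$ and all integers $d\ge1$,
\[
\E\|P_{V^\perp}G\|_{(\lambda)}\le4d\delta+3\lambda d\,2^{-d}\sqrt{\f_G(\delta)/m}.
\]
\end{lemma}

\begin{proof}
Let $y(x)$ be the Euclidean projection of $x$ on $\delta K$, and let $z(x)=x-y(x)$. By (\ref{T2}), $\E|z(G)|^2\le2\f_G(\delta)$. Let $z=\sum_kz_k$ be the Hermite expansion of $z$ by degree. Then $z_1(x)=Dx$, where $D=\E\nabla z(G)$ and $\|D\|_{HS}^2\le2\f_G(\delta)$. The matrix $D$ is symmetric, because $z$ is the gradient of half the squared distance to $\delta K$. Let $V$ be spanned by the eigenvectors of $D$ with eigenvalue larger than $1/2$. Then
\[
\dim V\le8\f_G(\delta),\qquad P_{V^\perp}\le4(\mathrm{Id}-D)^2 .
\]

Bernstein's inequality gives $|\pi'(0)|\le2d\max_{[-1/2,1/2]}|\pi|$ for polynomials $\pi$ of degree at most $d$. By the Hahn--Banach theorem there is a signed measure $\omega$ on $[-1/2,1/2]$, of total variation at most $2d$, whose moments satisfy $\omega_k=\mathbf 1_{k=1}$ for $0\le k\le d$. For $k>d$ we have $|\omega_k|\le d2^{-d}$.

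Let $Q_\theta y(x)=\E y(\theta x+\sqrt{1-\theta^2}\,G)$. This function takes values in $\delta K$, and $Q_\theta$ multiplies the Hermite component of degree $k$ by $\theta^k$. Hence
\[
(\mathrm{Id}-D)x=\int Q_\theta y(x)\,\omega(d\theta)+\sum_{k>d}\omega_kz_k(x).
\]
The integral belongs to $2d\delta K$. At $x=G$, the sum has Euclidean $L^2$ norm at most $d2^{-d}\sqrt{2\f_G(\delta)}$. We conclude with $\E\|P_{V^\perp}G\|_{(\lambda)}\le2\E\|(\mathrm{Id}-D)G\|_{(\lambda)}$.
\end{proof}

\begin{proposition}\label{P1}
Let $Z$ be isotropic and log-concave, and assume that
\begin{equation}
\f_G(v)\le mv^{-q}\qquad(0<v\le1).\label{H}
\end{equation}

(a) We have $\PP(Z\in CK+C\sqrt m\,B)\ge1-1/(8\sqrt m)$.

(b) If $\E\|Z\|\le u\le1$, then $\f_G(C\sqrt u)\le Cum+1$.
\end{proposition}

\begin{proof}
\emph{Step 1: blocks.} For $j\ge0$ let $V_j$ be the sum of the subspaces given by Lemma \ref{L3} for $\delta=1,1/2,\dots,2^{-j}$. These spaces increase, and $\dim V_j\le16m2^{jq}$. Taking $d=1+\lceil(1+q/2)j\rceil$ we obtain
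\begin{equation}
\E\|P_{V_j^\perp}G\|_{(\lambda)}\le C(j+1)2^{-j}\lambda.\label{tailG}
\end{equation}
In particular $V_j$ is the whole space for large $j$.

Let $L_i=V_{i+1}\cap V_i^\perp$. The vector $P_{L_i}Z$ is isotropic and log-concave in $L_i$. Apply (\ref{up}) to it with $\n=\lambda^{-1}\sqrt m\,\|\cdot\|_{(\lambda)}$, $s=2^{i/4}$ and $r=\lceil2q+2\rceil$. By (\ref{tailG}),
\[
\E\|P_{L_i}Z\|_{(\lambda)}\le C(i+1)2^{-3i/4}\lambda+C\lambda2^{-i(q+1)/2}\sqrt{\dim V_{i+1}/m}\le C2^{-i/2}\lambda.
\]
Sum over $i\ge j$, and note that $\E|P_{V_0}Z|\le4\sqrt m$. This gives
\begin{equation}
\E\|P_{V_j^\perp}Z\|_{(\lambda)}\le C2^{-j/2}\lambda,\qquad\E\|Z\|_{(1)}\le C.\label{tailZ}
\end{equation}

\emph{Step 2: proof of (a).} Take $j=\lceil\log_2m\rceil$. By (\ref{tailZ}),
\[
\E\|P_{V_j^\perp}Z\|_{(1)}\le Cm^{-1/2},\qquad\E\|P_{V_j}Z\|_{(1)}\le C .
\]
The norm $\|\cdot\|_{(1)}$ is $m^{-1/2}$-Lipschitz, so Theorem B gives
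\[
\operatorname{Var}\|P_{V_j}Z\|_{(1)}\le Cm^{-1}\log(1+\dim V_j)\le Cm^{-1/2}.
\]
By the inequalities of Markov and Chebyshev, $\PP(\|Z\|_{(1)}>C)\le1/(8\sqrt m)$ when $C$ is large enough.

\emph{Step 3: proof of (b).} By (\ref{tailZ}), $\E\|P_{V_j}Z\|_{(\lambda)}\le u+C2^{-j/2}\lambda$. Apply (\ref{down}) in $V_j$, with $s=2^{j/4}$ and with $\n$ and $r$ as before, and add (\ref{tailG}). We get
\[
\E\|G\|_{(\lambda)}\le C(2^{j/4}u+2^{-j/4}\lambda).
\]
Since $\lambda/u\ge1$, we may choose $j\ge0$ so that $2^{j/2}$ is within a factor $2$ of $\lambda/u$. Thus
\begin{equation}
\E\|G\|_{(\lambda)}\le C\sqrt{u\lambda}\qquad(\lambda\ge1).\label{interp}
\end{equation}

Put $h(\delta)=\log\cN(\sqrt m\,B,\delta K)$. Apply (\ref{DS}) to the norm $\|\cdot\|_{(\lambda)}$, whose ball of radius $\lambda/2$ lies in $\frac\lambda2K+\frac12\sqrt m\,B$. By (\ref{interp}), at most $\exp(Cum/\lambda)$ translates of this set cover $\sqrt m\,B$. In turn, $\frac12\sqrt m\,B$ is covered by $e^{h(3\lambda)}$ translates of $\frac32\lambda K$. Therefore
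\[
h(2\lambda)\le h(3\lambda)+Cum/\lambda .
\]
Since $h$ vanishes for large arguments, summing over $\lambda=(3/2)^i$, $i\ge0$, gives $h(2)\le Cum$.

Finally let $a=2\E\|G\|_{(1)}\le C\sqrt u$. With probability at least $1/2$, $G$ belongs to $aK+a\sqrt m\,B$. This set is covered by $e^{h(2)}$ translates of $3aK$. Anderson's inequality gives $\f_G(3a)\le h(2)+\log2$.
\end{proof}

\subsection{Conditioning on a convex set}

\begin{lemma}\label{L4}
Let $Z$ be isotropic and log-concave, and let $D$ be a convex set with $\PP(Z\in D)\ge e^{-p}$. Let $Y$ have the law of $Z$ given $Z\in D$, and let $G'$ be centered Gaussian with the covariance of $Y$. There is a universal $C_0\ge1$ such that, for all $v>0$,
\[
\f_G(C_0v)\le\f_{G'}(v)+p,\qquad\f_{G'}(C_0v)\le\f_G(v)+p.
\]
\end{lemma}

\begin{proof}
Let $\sigma_i^2$ be the eigenvalues of the covariance of $Y$. Take a set $J$ of $k$ indices. Let $f$ and $g$ be the densities of the projections of $Z$ and $Y$ on the span of the corresponding eigenvectors. Both are log-concave, and $g\le e^pf$.

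Integrating $\sqrt{f(x)f(x')}\le f((x+x')/2)$ in $x$ gives $\int\sqrt f\le2^k\|f\|_\infty^{-1/2}$. Hence
\[
1=\int g\le\|g\|_\infty^{1/2}e^{p/2}\int\sqrt f\le2^ke^{p/2}\big(\|g\|_\infty/\|f\|_\infty\big)^{1/2}.
\]
So $4^{-k}e^{-p}\le\|g\|_\infty/\|f\|_\infty\le e^p$. By Theorem A, with $C_0=4L\sqrt{2\pi e}$,
\begin{equation}
e^{-p}C_0^{-k}\le\prod_{i\in J}\sigma_i\le e^pC_0^k.\label{det}
\end{equation}

For $s\le s'$, the density of $N(0,s'^2)$ is at least $s/s'$ times that of $N(0,s^2)$. Let $G^-$ be obtained from $G'$ by replacing each $\sigma_i$ with $\min(\sigma_i,1/C_0)$. By (\ref{det}) for $J=\{i:\sigma_i<1/C_0\}$, the density of $G/C_0$ is at least $e^{-p}$ times that of $G^-$. Since $\f_{G^-}\le\f_{G'}$, the first inequality follows.

Let $G^+$ be obtained by replacing each $\sigma_i$ with $\max(\sigma_i,C_0)$. By (\ref{det}) for $J=\{i:\sigma_i>C_0\}$, its density is at least $e^{-p}$ times that of $C_0G$. Since $\f_{G'}\le\f_{G^+}$, the second inequality follows.
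\end{proof}

We now return to a general space $E$. Put $x^{(N)}=(f_1(x),\dots,f_N(x))\in l_\infty^N$. The small ball functions of $X^{(N)}$ at $x^{(N)}$ increase with $N$ to $\f_X(x,\cdot)$, and similarly for $G$. The vector $X^{(N)}$ has a log-concave density on a linear subspace. It is isotropic there for the Euclidean structure defined by its covariance.

\begin{proposition}\label{P2}
Let $X$ be centered and log-concave in $E$. Let $m\ge1$ and $\e>0$ be such that $\f_G(v\e)\le mv^{-q}$ for $0<v\le1$. There is $C=C(q)$ such that, for $0<u\le1/C$ and every $x\in E$,
\begin{equation}
\f_G(\e)\le\f_X(x,u\e)+Cum+1.\label{A}
\end{equation}
Moreover, for $x=0$ and for all $x$ outside a set of $\mu$-measure at most $1/(4\sqrt m)$,
\begin{equation}
\f_X(x,\e)\le\f_G(u\e)+Cum+\log(8\sqrt m).\label{B}
\end{equation}
In particular $\f_X(\e)\le C'm$, where $C'$ depends only on $q$.
\end{proposition}

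\begin{proof}
We may take $\e=1$. The hypothesis passes to $X^{(N)}$, and both conclusions pass to the monotone limit. For (\ref{B}), note that the sets of $x$ where $\f_{X^{(N)}}(x^{(N)},1)$ is at most the right-hand side decrease with $N$. So we assume that $X$ is isotropic in a finite-dimensional space. In (\ref{A}) the ball is then replaced by a convex set $D$ of diameter at most $2u$.

\emph{Proof of (\ref{A}).} Let $p=-\log\PP(X\in D)$. Since $\f_G(1)\le m$, we may assume $p\le m$. Take $Y$ and $G'$ as in Lemma \ref{L4}. For $v\le1$,
\begin{equation}
\f_{G'}(v)\le\f_G(v/C_0)+p\le(C_0^qm+p)v^{-q}.\label{inherit}
\end{equation}
The vector $Y-\E Y$ is log-concave and its norm is at most $2u$. Apply Proposition \ref{P1}(b) in the Euclidean structure that makes it isotropic, with $C_0^qm+p$ in place of $m$. This gives $\f_{G'}(C\sqrt u)\le Cum+1$. By Lemma \ref{L4} again,
\[
\f_G(C_0C\sqrt u)\le p+Cum+1 .
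\]
For $u$ small enough the radius on the left is at most $1$, which proves (\ref{A}).

\emph{Proof of (\ref{B}).} Let $C_1\ge1$ be the constant in Proposition \ref{P1}(a). The norm $4C_1\|\cdot\|$ satisfies (\ref{H}) with $(4C_1)^qm$ in place of $m$. Hence
\[
\PP\big(X\in\tfrac14K+C\sqrt m\,B\big)\ge1-1/(8\sqrt m).
\]
Apply (\ref{pack}) with $\delta=u$ and $R=8uC\sqrt m$, and rescale. The set above is then covered by $M$ translates of $K/2$, where
\[
\log M\le\f_G(u)+32C^2u^2m .
\]
The translates of mass less than $1/(8M\sqrt m)$ have total mass at most $1/(8\sqrt m)$. If $x$ lies in any other translate, then $x+K$ contains that translate and (\ref{B}) holds.

The set where (\ref{B}) holds is therefore closed, convex and of measure at least $1-1/(4\sqrt m)\ge3/4$. By Gr\"unbaum's inequality, every half-space containing the mean of a log-concave law has measure at least $1/e$. So this set cannot be separated from $0$, and it contains $0$.
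\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{carl}]
It is enough to treat $X^{(N)}$, because its Cram\'er transform at $z^{(N)}$ is at most $\Lambda^*(z)$. In finite dimension $\Phi_G$ is finite. Note that $v^q\Phi_G(v\e)\le\Phi_G(\e)$ for $v\le1$.

Apply Proposition \ref{P2} at radius $v\e$, with $m=\Phi_G(v\e)$ and $x=0$. We get
\[
1+\f_X(v\e)\le C\Phi_G(v\e),\qquad 1+\f_G(v\e)\le2+\f_X(uv\e)+Cu\,\Phi_G(v\e).
\]
Multiply by $v^q$ and take suprema over $v\le1$:
\[
\Phi_X(\e)\le C\Phi_G(\e),\qquad\Phi_G(\e)\le2u^{-q}\Phi_X(\e)+Cu\,\Phi_G(\e).
\]
The choice $u=1/(2C)$ proves (\ref{comp}).

For (\ref{shift}), take $\e=1$, $m=\Phi_G(1)$ and $p=2\Lambda^*(z)+2$, which we may assume finite. We first recall why every closed half-space containing $z$ has measure at least $e^{-p}$; see also Brazitikos and Chasapis (2024). Let $f\ne0$ be linear, let $\xi=f(X-z)$, and let $S(t)=\PP(\xi\ge t)$. If $S(0)=0$, then $\E e^{\theta\xi}\to0$ as $\theta\to\infty$, so $\Lambda^*(z)=\infty$. Otherwise the log-concavity of $S$ gives $\theta\ge0$ with $S(t)\le S(0)e^{-\theta t}$ for all $t$. Since $S(\xi)$ is uniform on $[0,1]$,
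\[
e^{-\Lambda^*(z)}\le\E e^{\theta\xi/2}\le S(0)^{1/2}\,\E S(\xi)^{-1/2}=2S(0)^{1/2}.
\]
Thus $S(0)\ge e^{-p}$.

Now let $D$ be a closed half-space containing $z$. Let $Y$ have the law of $X$ given $X\in D$, and let $\bar y=\E Y\in D$. Inequality (\ref{inherit}) holds for every $p$. So Proposition \ref{P2}, applied to $Y-\bar y$, gives $\f_Y(\bar y,1)\le C(m+p)$. Hence
\[
\f_X(\bar y,1)\le p+\f_Y(\bar y,1)\le(C+1)(m+p).
\]
The closed convex set $\{x:\f_X(x,1)\le(C+1)(m+p)\}$ thus meets every closed half-space containing $z$. By separation it contains $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ be the function among $\f_X,\f_G$ that is assumed to be doubling, and let $\tilde\psi$ be the other one. Both tend to infinity at $0$. Choose $q\ge1$ with $2^q\ge D$. For small $\e$ and all $v\le1$ we have $\psi(v\e)\le2^qv^{-q}\psi(\e)$. By (\ref{comp}), $\Phi_G\asymp\Phi_X\asymp\psi$.

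Use (\ref{A}) and (\ref{B}) at $x=0$, one at radius $\e$ and the other at radius $\e/u$, with $m$ equal to the value of $\Phi_G$ at that radius. For each small fixed $u$, as $\e\downarrow0$,
\[
(1-C'u-o(1))\,\psi(\e/u)\le\tilde\psi(\e)\le\psi(u\e)+(C'u+o(1))\,\psi(\e),
\]
where $C'$ does not depend on $u$. Fixing $u<1/C'$ proves (i), and in particular $\f_G$ is doubling. If $\psi$ is slowly varying, letting $u\downarrow0$ gives $\tilde\psi\sim\psi$.

Inequality (\ref{A}) is uniform in $x$. So the same argument gives
\begin{equation}
\inf_{x\in E}\f_X(x,\e)\ge(1-C'u-o(1))\,\f_G(\e/u).\label{unif}
\end{equation}
If $x+\e K$ has positive measure, let $\bar y$ be the mean of $X$ conditioned on this ball. It lies in the ball, and Jensen's inequality gives $\E e^{f(X)}\ge\mu(x+\e K)e^{f(\bar y)}$ for all $f\in E^*$. Hence
\begin{equation}
\f_X(x,\e)\ge I(x,\e).\label{cheb}
\end{equation}
Together, (\ref{unif}) and (\ref{cheb}) prove the lower bound in (ii). For the upper bound, note that $\f_X(x,\e)\le\f_X(z,\e/2)$ when $\|z-x\|\le\e/2$, and apply (\ref{shift}).

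The function $\f_G$ is finite and convex, hence continuous. Choose $\e_k\downarrow0$ with $\f_G(\e_k)=k^3$. Apply (\ref{B}) at radius $\e_k$ with $m=\Phi_G(\e_k)\ge k^3$. The exceptional sets have summable measures. So for almost every $x$, all large $k$ and $\e_k\le\e\le\e_{k-1}$,
\[
\f_X(x,\e)\le\f_X(x,\e_k)\le\f_G(u\e_k)+(C'u+o(1))\,\f_G(\e_k).
\]
On this range $\f_G(\e)\sim\f_G(\e_k)$. Combined with (\ref{unif}), this proves (iii). In the slowly varying case we let $u\downarrow0$ along a sequence, which completes the proof of (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ind}]
The stated conclusions were deduced above from (\ref{A}) and (\ref{B}) at $x=0$. It suffices to prove these two inequalities for $X^{(N)}$. We may then write $X=\sum\xi_jw_j$ with $\sum w_j\otimes w_j=\mathrm{Id}$. Each $\xi_j$ is a scale mixture of symmetric uniform variables. So Anderson's inequality holds for $X$ and for the modified series below.

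Let $A$ bound the densities, and let $U_j$ be independent and uniform on $[-1/(2A),1/(2A)]$. Then $|U_j|$ is stochastically smaller than $|\xi_j|$. By Anderson's inequality, replacing one $\xi_j$ by $U_j$ increases the probability of every centered ball; this is the comparison of Kanter (1977). Replacing the coefficients one after another and passing to the limit gives $\f_X\ge\f_U$, where $U=\sum U_jw_j$. A fixed multiple of $U$ is isotropic and log-concave. So (\ref{A}) holds for $X$ at $x=0$, with another constant.

For a subspace $V$ and a norm $\n\le|\cdot|$, split each $\xi_j$ at the level $s$. The contraction principle for the bounded parts and orthogonality for the remainders give
\[
\E\,\n(P_VX)\le s\sqrt{\pi/2}\;\E\,\n(P_VG)+s^{-r}\Big(\sup_j\E|\xi_j|^{2r+2}\Big)^{1/2}\sqrt{\dim V}.
\]
This replaces (\ref{up}) in Step 1 of Proposition \ref{P1}, so (\ref{tailZ}) holds for $X$. Rescale the norm as in the proof of (\ref{B}) and use Markov's inequality. With probability at least $1/2$, $X$ lies in a union of $M$ translates of $K/2$, where $\log M\le\f_G(u)+Cu^2m$. Anderson's inequality gives $\f_X(1)\le\log2M$, which implies (\ref{B}) at $x=0$.
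\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Agapiou, S., Dashti, M., Helin, T. (2021). Rates of contraction of posterior distributions based on $p$-exponential priors. \emph{Bernoulli} 27.

Artstein, S., Milman, V., Szarek, S. (2004). Duality of metric entropy. \emph{Ann. of Math.} 159.

Aurzada, F. (2007). On the lower tail probabilities of some random sequences in $l_p$. \emph{J. Theoret. Probab.} 20.

Bilyk, D., Neumayer, S., Ullrich, T. (2026). The small ball problem for the Brownian sheet: sharp bounds via entropy numbers in $L_\infty$. arXiv:2611.09495.

Bizeul, P. (2025). The slicing problem via small ball estimates. arXiv preprint.

Bizeul, P., Klartag, B. (2025). Distances between non-symmetric convex bodies: optimal bounds up to polylog factors. arXiv preprint.

Borell, C. (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.} 12.

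Brazitikos, S., Chasapis, G. (2024). Sharp estimates for the Cram\'er transform of log-concave measures and geometric applications. arXiv preprint.

Dereich, S., Lifshits, M. (2005). Probabilities of randomly centered small balls and quantization in Banach spaces. \emph{Ann. Probab.} 33.

Dudley, R. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J. Funct. Anal.} 1.

Dunker, T., Lifshits, M., Linde, W. (1998). Small deviation probabilities of sums of independent random variables. In \emph{High Dimensional Probability}, Birkh\"auser.

Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23.

Eldan, R., Lehec, J. (2014). Bounding the norm of a log-concave vector via thin-shell estimates. \emph{Lecture Notes in Math.} 2116.

Guan, Q. (2024). A note on Bourgain's slicing problem. arXiv:2412.09075.

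Kanter, M. (1977). Unimodality and dominance for symmetric random vectors. \emph{Trans. Amer. Math. Soc.} 229.

Klartag, B. (2023). Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inven. Anal.}

Klartag, B., Lehec, J. (2025a). Affirmative resolution of Bourgain's slicing problem using Guan's bound. \emph{Geom. Funct. Anal.} 35.

Klartag, B., Lehec, J. (2025b). Thin-shell bounds via parallel coupling. arXiv:2507.15495.

Kuelbs, J., Li, W. (1993). Metric entropy and the small ball problem for Gaussian measures. \emph{J. Funct. Anal.} 116.

Kuelbs, J., Li, W., Linde, W. (1994). The Gaussian measure of shifted balls. \emph{Probab. Theory Related Fields} 98.

Lata\l a, R., Wojtaszczyk, J. (2008). On the infimum convolution inequality. \emph{Studia Math.} 189.

Lee, Y. T., Vempala, S. (2024). Eldan's stochastic localization and the KLS conjecture: isoperimetry, concentration and mixing. \emph{Ann. of Math.} 199.

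Li, W., Linde, W. (1999). Approximation, metric entropy and small ball estimates for Gaussian measures. \emph{Ann. Probab.} 27.

Li, W., Shao, Q.-M. (2001). Gaussian processes: inequalities, small ball probabilities and applications. \emph{Handbook of Statistics} 19.

Lifshits, M. (1997). On the lower tail probabilities of some random series. \emph{Ann. Probab.} 25.

Mas, A. (2009). Representation of small ball probabilities in Hilbert space and lower bound in regression for functional data. arXiv preprint.

Mendelson, S., Milman, E., Paouris, G. (2019). Generalized dual Sudakov minoration via dimension-reduction: a program. \emph{Studia Math.} 244.

Mourtada, J. (2026). Quantitative characterization of Gaussian small ball probabilities. arXiv:2611.17071.

Pajor, A., Tomczak-Jaegermann, N. (1986). Subspaces of small codimension of finite-dimensional Banach spaces. \emph{Proc. Amer. Math. Soc.} 97.

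Paouris, G. (2012). Small ball probability estimates for log-concave measures. \emph{Trans. Amer. Math. Soc.} 364.

Pisier, G. (1989). \emph{The Volume of Convex Bodies and Banach Space Geometry}. Cambridge University Press.

Talagrand, M. (1994). The small ball problem for the Brownian sheet. \emph{Ann. Probab.} 22.

Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6.

van der Vaart, A., van Zanten, H. (2008). Rates of contraction of posterior distributions based on Gaussian process priors. \emph{Ann. Statist.} 36.

}
\end{document}
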